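\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,mathrsfs,fullpage,hyperref}
\usepackage[T1]{fontenc}
\title{Change of groups in (co)free rational equivariant spectra via singular chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Pc}{\mathscr{P}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Cell}{\mathrm{Cell}}
\newcommand{\Loc}{\mathrm{Loc}}
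\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\APL}{A_{\mathrm{PL}}}

\begin{document}
\begin{abstract}
For connected compact Lie groups, Williamson identified the Quillen functors in algebra which correspond to induction, restriction and coinduction of free and cofree rational equivariant spectra. In this paper we give a short proof of his theorem. We join equivariant spectra to the algebraic model by just two Quillen equivalences, one given by geometric realization and the other by tensoring singular chains with a bimodule. The comparison maps can then be written down at the point-set level, and the free and cofree cases are treated together. The existence of the algebraic models is obtained along the way.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
To follow a Quillen adjunction along a zig-zag of Quillen equivalences, one has to produce a new adjunction and a new comparison map at every stage. The cost of doing so depends on the length of the zig-zag and on how explicit its functors are. In this paper we show that for (co)free rational equivariant spectra there is an explicit zig-zag of length two, and we use it to identify the change of groups functors.

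\subsection{Free and cofree spectra}
Let $G$ be a connected compact Lie group and let $\Sp_G$ be the model category of rational orthogonal $G$-spectra. \emph{Free} $G$-spectra are modelled by the cellularization $\Cell_{G_+}\Sp_G$ and \emph{cofree} $G$-spectra by the homological localization $L_{EG_+}\Sp_G$. For an augmented DGA $A$, the analogous categories $\Cell_\Q\Mod_A$ and $L_\Q\Mod_A$ are those of \emph{derived torsion} and \emph{derived complete} modules. Greenlees--Shipley~\cite{GS11,GS14} proved that free $G$-spectra are Quillen equivalent to derived torsion $H^*BG$-modules, and Pol--Williamson~\cite{PW} did the same for cofree $G$-spectra and derived complete modules. Heard~\cite{Heard} has given an $\infty$-categorical treatment.

\subsection{Change of groups}
For the inclusion $i\colon H\to G$ of a connected subgroup, induction, restriction and coinduction form a Quillen adjoint triple $i_*\dashv i^*\dashv i_!$ between $\Sp_H$ and $\Sp_G$, see~\cite[\S V.2]{MM}. In algebra, a map $\theta\colon S\to R$ gives extension, restriction and coextension of scalars $\theta_*\dashv\theta^*\dashv\theta_!$, where $\theta_*=R\otimes_S-$ and $\theta_!=\Hom_S(R,-)$. In the free case these functors were compared on homotopy categories by Greenlees--Shipley~\cite{GS11} and Greenlees~\cite{Gre}. Williamson~\cite{Wil} compared them as Quillen functors, in the following sense. Suppose given left Quillen functors
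\[\begin{tikzcd}
\C \arrow[d,"L"'] & \Pc \arrow[l,"F"'] \arrow[r,"\Phi"] & \D \arrow[d,"L'"]\\
\C' & \Pc' \arrow[l,"F'"] \arrow[r,"\Phi'"'] & \D'
\end{tikzcd}\]
of which the horizontal ones are Quillen equivalences. The adjunctions with left adjoints $L$ and $L'$ \emph{correspond} if there is a left Quillen functor $L''\colon\Pc\to\Pc'$, a natural map between $LF$ and $F'L''$, and a natural map between $L'\Phi$ and $\Phi'L''$, both of which are weak equivalences on cofibrant objects. Each map may point either way, but may not be a zig-zag. The definition for longer chains of Quillen equivalences is similar.

Our aim is to prove the main theorem of~\cite{Wil}.

\begin{thm}[{\cite[1.1]{Wil}}]\label{thm:main}
Let $H$ be a connected subgroup of a connected compact Lie group $G$, and put $a=\dim(G/H)$. Let $S=H^*BG$, and let $R$ be a cofibrant replacement of $H^*BH$ as a commutative $S$-algebra, with unit $\theta\colon S\to R$. There are left Quillen equivalences
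\[\begin{tikzcd}[row sep=small]
\text{free $G$-spectra} & \Pc_G \arrow[l,"F_G"'] \arrow[r,"\Phi_G"] & \text{derived torsion $S$-modules}\\
\text{free $H$-spectra} & \Pc_H \arrow[l,"F_H"'] \arrow[r,"\Phi_H"] & \text{derived torsion $R$-modules}
\end{tikzcd}\]
along which $(i_*,i^*)$ corresponds to $(\Sigma^a\theta^*,\Sigma^{-a}\theta_!)$ and $(i^*,i_!)$ corresponds to $(\theta_*,\theta^*)$. The same holds with cofree spectra on the left and derived complete modules on the right.
\end{thm}

The statement in~\cite{Wil} does not prescribe the zig-zag, and ours is not the one used in the proof there. When the ranks agree one may continue to abelian models, just as in~\cite{Wil}.

\begin{thm}\label{thm:main2}
Suppose in addition that $\mathrm{rk}\,G=\mathrm{rk}\,H$, and let $\theta\colon H^*BG\to H^*BH$ be the restriction map. Then $i_*\dashv i^*\dashv i_!$ on free (resp., cofree) spectra corresponds to $\Sigma^a\theta^*\dashv\theta_*\dashv\theta^*$ on torsion (resp., $L$-complete) modules over $H^*BG$ and $H^*BH$.
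\end{thm}

\begin{rem}
This is~\cite[1.4]{Wil}, except that the suspension $\Sigma^a$ is omitted there. It is needed. For the maximal torus of $SU(2)$, the module $\theta_*\Q$ lies in degrees $0$ and $-2$ while $\theta_!\Q$ lies in degrees $0$ and $2$, so $\theta^*$ is not left adjoint to $\theta_*$.
\end{rem}

\subsection{Summary of the method}
The category $\Pc_G$ consists of sequential spectra with an action of $\Sing\,G$. The chains $C(X)$ on such a spectrum form a module over the DGA $\Lambda_G$ of singular chains on $G$, and we set
\[\Phi_G(X)=K_G\otimes_{\Lambda_G}C(X),\]
where $K_G$ is a cofibrant $(S,\Lambda_G)$-bimodule modelling $\Sigma^{\dim G}C_*(EG)$. The two comparison maps are induced by bimodule maps
\[u\colon\Sigma^aK_H\to K_G\qquad\text{and}\qquad v\colon K_H\to R\otimes_SK_G.\]
The map $u$ comes from the inclusion $EH\subseteq EG$, and $v$ is its adjunct. Since $K_H$ is cofibrant, it is enough to construct these maps in a derived category. This is what removes the point-set difficulties.

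The proof in~\cite{Wil} passes through twelve squares of Quillen functors. It uses commutative ring $G$-spectra, flat model structures, fixed points, the Wirthm\"uller isomorphism and Shipley's algebraicization theorem, and it builds on the equivalences of~\cite{GS14,PW}. Our proof of Theorem~\ref{thm:main} has two squares and uses none of these. Apart from generalities on model categories and spectra, it needs the Eilenberg--Moore theorem, Sullivan's polynomial forms and the classical description of $H^*BG$.

Several of the ideas are taken from earlier work. Reaching the algebraic model by the Koszul duality functor $\Q\otimes^\LL_{\Lambda_G}-$ is the strategy of Greenlees--Shipley~\cite{GS11}, who carry it out with ring spectra; see also~\cite{DG,DGI}, and~\cite{BM} for parametrised spectra. That this derived functor turns induction into restriction of scalars, and that the other functors are then found by taking adjoints, is observed in~\cite[\S 9]{GS11} and~\cite[\S 3]{Gre}. The use of cap products and the shuffle map to realize Koszul duality on chains goes back to~\cite{EM} and is developed by Franz~\cite{Franz}. Our contribution is to combine these into a single left Quillen functor for which both comparisons are strict natural maps.

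\subsection{Conventions}
Subgroups are closed. Chains and cochains are normalized and have rational coefficients. Gradings are homological, so $H^n$ lies in degree $-n$, and signs follow the Koszul rule. Modules and bimodules are differential graded, and carry the projective model structure unless we say otherwise. We write $[-,-]_*$ for graded maps in a homotopy category, with a superscript to indicate the ring, and $\Loc(K)$ for the localizing subcategory generated by $K$. On $\Sp_G$ we use the rationalization of the stable model structure of~\cite{MM} for a complete universe. We regard its objects as orthogonal spectra with a $G$-action~\cite[\S V.1]{MM}.

\part{The formal setup}
\section{Background}
In this section we collect three general facts about model categories.

\subsection{Localizations and generators}
Let $K$ be an object of a stable model category $\C$. An object $X$ is \emph{$K$-null} if $[K,X]_*=0$, and a map is a \emph{$K$-equivalence} if its cofibre is $K$-null. We consider two model structures whose weak equivalences are the $K$-equivalences. The cellularization $\Cell_K\C$ has the fibrations of $\C$, and the localization $\C^\wedge_K$ has the cofibrations of $\C$. Statements about them are made under the assumption that they exist. When $K$ is small, the cofibrant objects of $\Cell_K\C$ are the cofibrant objects of $\C$ lying in $\Loc(K)$, and its homotopy category is $\Loc(K)$~\cite[2.5, 2.6]{GS13}. The universal property of Bousfield localizations~\cite[3.3.18]{Hir} takes the following form.

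\begin{lem}\label{lem:descend}
Let $F:\C\rightleftarrows\D:U$ be a Quillen adjunction of stable model categories, with $K\in\C$ and $K'\in\D$. If $\RR U$ takes $K'$-null objects to $K$-null objects, then the adjunction is Quillen between $\Cell_K\C$ and $\Cell_{K'}\D$. If $\LL F$ takes $K$-null objects to $K'$-null objects, then it is Quillen between $\C^\wedge_K$ and $\D^\wedge_{K'}$.
\end{lem}

The next lemma is the usual Morita argument; compare~\cite{SS,GS13,PW}.

\begin{lem}\label{lem:generator}
Let $\Pc$ and $\C$ be stable model categories. Suppose that $\Pc$ has a small cofibrant generator $g$, and that its cofibrations are generated by a set of maps between cofibrant objects.
\begin{enumerate}
\item A natural map between left Quillen functors $\Pc\to\C$ which is a weak equivalence at $g$ is a weak equivalence at every cofibrant object.
\item Let $F\colon\Pc\to\C$ be left Quillen. If $K=Fg$ is small and $\LL F\colon[g,g]_*\to[K,K]_*$ is bijective, then $F$ is a left Quillen equivalence both to $\Cell_K\C$ and to $\C^\wedge_K$.
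\end{enumerate}
\end{lem}
\begin{proof}
For (1), the objects at which the derived map is invertible form a localizing subcategory containing $g$.

For (2), since $g$ and $K$ are small, the objects $Y$ for which $\LL F$ is bijective on $[g,Y]_*$ form a localizing subcategory, and so all objects have this property. Varying the first argument in the same way shows that $\LL F$ is fully faithful. Its essential image is therefore $\Loc(K)$. In particular, $F$ takes generating cofibrations to cofibrations between cofibrant objects of $\Loc(K)$, and such maps are cofibrations in $\Cell_K\C$~\cite[3.3.16]{Hir}. Cellularization does not change the acyclic cofibrations, so $F\colon\Pc\to\Cell_K\C$ is a left Quillen equivalence. Finally, the identity $\Cell_K\C\to\C\to\C^\wedge_K$ is left Quillen, and it is a Quillen equivalence as both ends have the same weak equivalences.
\end{proof}

\subsection{Bimodules}
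An $(A,\Lambda)$-bimodule is a module over $A\otimes\Lambda^{\mathrm{op}}$. Because we work over a field, tensoring with a cofibrant bimodule needs no cofibrancy in the other variable.

\begin{lem}\label{lem:bimodule}
Let $A$ and $\Lambda$ be DGAs and let $K$ be a cofibrant $(A,\Lambda)$-bimodule.
\begin{enumerate}
\item If $A'\to A$ makes $A$ a cofibrant left $A'$-module, then $K$ is a cofibrant $(A',\Lambda)$-bimodule.
\item The functor $K\otimes_\Lambda-\colon\Mod_\Lambda\to\Mod_A$ preserves quasi-isomorphisms and takes injections to cofibrations. In particular $K$ is a cofibrant $A$-module.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) holds since the right adjoint $\Hom_{A'}(A,-)$ of restriction preserves surjective quasi-isomorphisms. Taking $A'=\Q$ shows that $K$ is cofibrant over $\Lambda$, so $K\otimes_\Lambda-$ preserves quasi-isomorphisms. Now let $j\colon V\to W$ be an injection of $\Lambda$-modules and $p\colon M\to N$ a surjective quasi-isomorphism of $A$-modules. Lifting $K\otimes_\Lambda j$ against $p$ amounts to lifting $0\to K$ against the bimodule map
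\[\Hom_\Q(W,M)\to\Hom_\Q(V,M)\times_{\Hom_\Q(V,N)}\Hom_\Q(W,N).\]
This is a surjective quasi-isomorphism, since $j$ is a cofibration of chain complexes over $\Q$.
\end{proof}

\section{Functors between categories of modules}\label{sec:algebra}
In this section we study the algebraic side of Theorem~\ref{thm:main}. Recall that $S=H^*BG$ is polynomial on generators $x_j$ of degree $-2d_j<0$ with $\sum_j(2d_j-1)=\dim G$~\cite{Borel}, and similarly for $H$. Moreover $H^*BH$ is a finitely generated $S$-module~\cite{Venkov}.

From now on we fix any factorization
\[S\xrightarrow{\ \theta\ }R\xrightarrow{\ \sim\ }H^*BH\]
of the restriction map in commutative DGAs such that $R$ is a cofibrant $S$-module. A cofibrant commutative $S$-algebra has this property. Indeed, it is a retract of an algebra built from $S$ by extensions $A\subseteq A[z]$ with $dz\in A$, and the powers of $z$ filter $A[z]/A$ with free subquotients.

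Both $\theta^*$ and $\theta_!$ preserve surjections and quasi-isomorphisms, so $\theta_*\dashv\theta^*\dashv\theta_!$ is a Quillen adjoint triple. By Hilbert's syzygy theorem $H^*BH$ has a finite resolution by finitely generated free $S$-modules, so $R$ is a small $S$-module.

\begin{lem}\label{lem:poly}
Let $(A,d)$ be $(S,\dim G)$ or $(R,\dim H)$, and let $M$ be an $A$-module.
\begin{enumerate}
\item The $A$-module $\Q$ is small, and $\RR\Hom_A(\Q,M)\simeq\Sigma^d\Q\otimes^\LL_AM$.
\item If $H_*M$ is finite dimensional then $M\in\Loc(\Q)$. If it is one dimensional then $M$ is equivalent to a shift of $\Q$.
\item If $H_jM=0$ for $j>n$, then $H_nM\to H_n(\Q\otimes^\LL_AM)$ is bijective.
\end{enumerate}
\end{lem}
\begin{proof}
Since $R\simeq H^*BH$, we may assume that $A=\Q\oplus I$ is polynomial, with $I$ in degrees $\leq-2$. Then (1) is the self-duality of the Koszul complex, whose top cell has degree $\sum_j(1-2d_j)=-d$.

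For (2), let $n$ be the top degree of $H_*M$. Replace $M$ by the quasi-isomorphic submodule $M_{\leq n}\oplus V$, where $V$ is a complement to the cycles in $M_{n+1}$. Then $IM$ vanishes in degree $n$, so any nonzero functional on $H_nM$ is induced by a module map $M\to\Sigma^n\Q$. The fibre of this map has smaller homology, and we conclude by induction.

For (3), compute $\Q\otimes^\LL_AM$ by the bar complex. Its quotient by $M$ has an exhaustive increasing filtration with subquotients $(\Sigma I)^{\otimes p}\otimes M$ for $p\geq1$, and these have homology in degrees less than $n$.
\end{proof}

Part (1) shows that $L_\Q\Mod_A=(\Mod_A)^\wedge_\Q$. Since $R$ is small over $S$, part (2) gives
\begin{equation}\label{eq:fibre}
R\otimes_S\Q\in\Loc(\Q)\quad\text{as an $R$-module.}
\end{equation}

\begin{prop}\label{prop:algquillen}
The triple $\theta_*\dashv\theta^*\dashv\theta_!$ is Quillen on derived torsion modules and on derived complete modules.
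\end{prop}
\begin{proof}
For an $S$-module $M$ and an $R$-module $N$ we have
\[\Q\otimes^\LL_R\LL\theta_*M\simeq\Q\otimes^\LL_SM,\qquad[\Q,\theta^*N]^S_*\cong[R\otimes_S\Q,N]^R_*,\qquad[\Q,\theta_!M]^R_*\cong[\Q,M]^S_*.\]
By Lemma~\ref{lem:poly}(1) and~\eqref{eq:fibre}, all three derived functors preserve $\Q$-null objects. Now apply Lemma~\ref{lem:descend}.
\end{proof}

The following is a form of the relative Gorenstein property of~\cite{BG}. We give the standard argument from commutative algebra.

\begin{prop}\label{prop:gorenstein}
There is a quasi-isomorphism of $R$-modules $\tau\colon R\to\Sigma^{-a}\Hom_S(R,S)$. For cofibrant $S$-modules $M$, the resulting natural map
\[\rho\colon\theta_*M\xrightarrow{\tau\otimes1}\Sigma^{-a}\Hom_S(R,S)\otimes_SM\longrightarrow\Sigma^{-a}\theta_!M\]
is a quasi-isomorphism.
\end{prop}
\begin{proof}
Put $D=\Sigma^{-a}\Hom_S(R,S)$. Its homology is bounded above since $R$ is small over $S$. Using Lemma~\ref{lem:poly}(1) twice,
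\[\Q\otimes_R^\LL D\simeq\Sigma^{-\dim H}\RR\Hom_R(\Q,D)\simeq\Sigma^{-\dim G}\RR\Hom_S(\Q,S)\simeq\Q.\]
By Lemma~\ref{lem:poly}(3), the top homology of $D$ is a copy of $\Q$ in degree $0$, and a generating cycle defines a map $\tau\colon R\to D$ for which $\Q\otimes^\LL_R\tau$ is an equivalence. The homology of the cone of $\tau$ is bounded above, and so it vanishes by Lemma~\ref{lem:poly}(3) again.

The first map in $\rho$ is a quasi-isomorphism as $M$ is cofibrant. The second is one for $M=S$, and hence for all cofibrant $M$ as $R$ is small over $S$.
\end{proof}

\part{The correspondence of functors}
\section{Spectra with a simplicial action}
In this section we construct the left hand half of the zig-zag.

\subsection{Quillen functors}
A $G$-spectrum $X$ is $G_+$-null precisely when its underlying spectrum is trivial. This is equivalent to $G_+\wedge X\simeq0$ and to $EG_+\wedge X\simeq0$. Thus $L_{EG_+}\Sp_G=(\Sp_G)^\wedge_{G_+}$, and the weak equivalences of both free and cofree $G$-spectra are the underlying rational equivalences.

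\begin{prop}\label{prop:topquillen}
The triple $i_*\dashv i^*\dashv i_!$ is Quillen on free spectra and on cofree spectra.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:descend} we must check that the three derived functors preserve null objects. This is clear for $i^*$. As $G$ is a finite free $H$-complex we have $i^*G_+\in\Loc(H_+)$. The other two cases then follow from the derived formulas $G_+\wedge i_*Y\simeq i_*(i^*G_+\wedge Y)$ and $[G_+,i_!Y]_*\cong[i^*G_+,Y]_*$.
\end{proof}

\subsection{The intermediate category}
Let $\Pc_1$ be the category of sequential spectra~\cite{BF}. Its objects are sequences of pointed simplicial sets $X_n$ with maps $X_n\wedge S^1\to X_{n+1}$. We give it the stable model structure, localized at the rational equivalences. This is a stable, combinatorial, simplicial model category. Its cofibrations are injective and are generated by maps between cofibrant objects.

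Write $\sG=\Sing\,G$ and $\sH=\Sing\,H$, and let $\Pc_G$ be the category of objects of $\Pc_1$ with a left $\sG$-action. The monad $\sG_+\wedge-$ preserves colimits, cofibrations and acyclic cofibrations. Hence $\Pc_G$ has a stable combinatorial model structure with fibrations and weak equivalences created in $\Pc_1$. Its generating cofibrations are the maps $\sG_+\wedge j$, where $j$ is a generating cofibration of $\Pc_1$. The suspension spectrum $\sG_+$ satisfies $[\sG_+,X]_*=\pi_*X\otimes\Q$, so it is a small generator and Lemma~\ref{lem:generator} applies.

The restriction functor $i^*\colon\Pc_G\to\Pc_H$ has adjoints $i_*=\sG_+\wedge_\sH-$ and $i_!=F_\sH(\sG_+,-)$. It preserves fibrations and weak equivalences by definition. It also preserves cofibrations, because $\sH$ acts freely on $\sG$, so that $\sG$ is built from cells $\sH\times\Delta^n$~\cite[\S V.2]{GJ}. Therefore $i_*\dashv i^*\dashv i_!$ is a Quillen adjoint triple between $\Pc_H$ and $\Pc_G$.

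\subsection{The first square}
Define $U_G\colon\Sp_G\to\Pc_G$ by $(U_GY)_n=\Sing\,Y(\RR^n)$. For the trivial group this is the standard right Quillen equivalence from orthogonal to sequential spectra~\cite{MMSS}, with left adjoint $F_1$. In general $U_G$ has the left adjoint $F_GX=G_+\wedge_{|\sG|}F_1X$. It is right Quillen because forgetting the $G$-action is. The homotopy groups of $U_GY$ are the underlying homotopy groups of $Y$, so $U_G$ preserves and reflects the weak equivalences of (co)free $G$-spectra.

\begin{prop}\label{prop:first}
The functor $F_G$ is a left Quillen equivalence to free $G$-spectra and to cofree $G$-spectra, and likewise for $H$. There is a natural isomorphism $i_*F_H\cong F_Gi_*$, and a natural map $\gamma\colon F_Hi^*\to i^*F_G$ which is a weak equivalence of (co)free $H$-spectra on cofibrant objects.
\end{prop}
\begin{proof}
We have $F_G(\sG_+)=G_+$, which is small. The map $[\sG_+,\sG_+]_*\to[G_+,G_+]_*$ is induced by the unit $\sG_+\to U_G(G_+)$, which at level $n$ is the weak equivalence $\sG_+\wedge S^n\to\Sing(G_+\wedge S^n)$. So Lemma~\ref{lem:generator}(2) gives the first claim. Since $U_G$ preserves weak equivalences, it follows that the unit $\eta^G\colon X\to U_GF_GX$ is a weak equivalence for every cofibrant $X$.

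We have $U_Hi^*=i^*U_G$, and passing to left adjoints gives $i_*F_H\cong F_Gi_*$. Let $\gamma$ be the adjunct of $i^*\eta^G\colon i^*X\to U_Hi^*F_GX$, so that $U_H\gamma\circ\eta^H=i^*\eta^G$. If $X$ is cofibrant then so is $i^*X$, and both units are weak equivalences. Hence $U_H\gamma$ is a weak equivalence, and so is $\gamma$.
\end{proof}

\section{The Koszul bimodules}
In this section we construct $K_G$, $K_H$ and $u$. The shuffle map makes $\Lambda_G=C_*\sG$ a DGA, which contains $\Lambda_H=C_*\sH$ as a subalgebra.

\begin{defn}
An $(A,\Lambda)$-bimodule $K$ is \emph{Koszul} if $H_*K$ is one dimensional and right multiplication gives a bijection $H_*\Lambda\to[K,K]^A_*$.
\end{defn}

This condition is unaffected by shifts, by quasi-isomorphisms of bimodules, and by restriction along a quasi-isomorphism $A'\to A$. We will use three classical theorems.
\begin{enumerate}
\item[(EZ)] The shuffle map $C_*X\otimes C_*Y\to C_*(X\times Y)$ is an associative quasi-isomorphism, and is a map of coalgebras for the Alexander--Whitney diagonal $\Delta$~\cite[\S 17]{EM}.
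\item[(EM)] If $E\to B$ is a Kan fibration with fibre $F$, and $B$ is simply connected with rational homology of finite type, then the natural map $C^*E\otimes^\LL_{C^*B}\Q\to C^*F$ is a quasi-isomorphism~\cite{EM}, \cite[\S 7]{FHT}.
\item[(PL)] Sullivan's functor $\APL$ from simplicial sets to commutative DGAs takes injections to surjections, and there are natural quasi-isomorphisms of DGAs $\APL(X)\to T(X)\leftarrow C^*X$ for a certain functor $T$~\cite[10.4, 10.7, 10.9]{FHT}.
\end{enumerate}

\subsection{Over cochains}
Let $p\colon E\sG\to B\sG$ be the universal principal bundle given by the bar construction, with $\sG$ acting on the right. Then $C_*E\sG$ is a right $\Lambda_G$-module via the shuffle map. It is also a left $C^*B\sG$-module via the cap product
\[\varphi\cdot e=(1\otimes\varphi)\delta(e),\qquad\text{where }\delta=(1\otimes p)\Delta\colon C_*E\sG\to C_*E\sG\otimes C_*B\sG.\]

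\begin{lem}\label{lem:cochains}
These actions make $C_*E\sG$ a Koszul $(C^*B\sG,\Lambda_G)$-bimodule.
\end{lem}
\begin{proof}
Write $A=C^*B\sG$ and $K=C_*E\sG$. By (EZ) the action $K\otimes\Lambda_G\to K$ is a map of coalgebras. Also $p(e\lambda)=p(e)\varepsilon(\lambda)$, where $\varepsilon$ is the counit of $\Lambda_G$. In Sweedler's notation we find
\[\delta(e\lambda)=\sum(-1)^{|e''||\lambda'|}e'\lambda'\otimes p(e''\lambda'')=\sum(-1)^{|e''||\lambda|}e'\lambda\otimes p(e''),\]
which says that the two actions commute.

Choose a vertex $e_0$ of $E\sG$. The inclusion of the fibre through $e_0$ induces $\lambda\mapsto e_0\lambda$ on chains, and $A$ acts on these chains through its augmentation. Since $E\sG$ is contractible, $e_0\colon\Q\to K$ is a quasi-isomorphism of $A$-modules. So it suffices to show that
\[\Lambda_G\to\Hom_A(\Q,K)\to\RR\Hom_A(\Q,K),\qquad\lambda\mapsto(1\mapsto e_0\lambda),\]
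is a quasi-isomorphism. Write $(-)^\vee$ for the linear dual. Both $\Lambda_G$ and $K$ have finite dimensional homology, so we may replace them by their double duals. The map then becomes
\[(C^*\sG)^\vee\to\RR\Hom_A(\Q,(C^*E\sG)^\vee)=(C^*E\sG\otimes^\LL_A\Q)^\vee.\]
This is the dual of the map in (EM), which applies since $G$ is connected and compact.
\end{proof}

\subsection{Formality}
The choice of cocycles in the next proof follows~\cite[\S 9]{GS11}, and is also used in~\cite{Wil}.

\begin{prop}\label{prop:koszul}
There is a cofibrant Koszul $(S,\Lambda_G)$-bimodule $K_G$, a cofibrant Koszul $(R,\Lambda_H)$-bimodule $K_H$, and a quasi-isomorphism $u\colon\Sigma^aK_H\to K_G$ of $(S,\Lambda_H)$-bimodules.
\end{prop}
\begin{proof}
Choosing cocycles to represent the polynomial generators gives a quasi-isomorphism $w\colon R\to H^*BH\to\APL(B\sH)$. Represent each generator $x_j$ of $S$ by a cocycle $z_j\in\APL(B\sG)$. The restriction of $z_j$ to $B\sH\subseteq B\sG$ has the form $w\theta(x_j)+db_j$, and by (PL) we can extend $b_j$ to a form $\tilde b_j$ on $B\sG$. Sending $x_j$ to $z_j-d\tilde b_j$ gives a commutative diagram of DGAs
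\[\begin{tikzcd}
S \arrow[r,"\sim"] \arrow[d,"\theta"'] & \APL(B\sG) \arrow[r,"\sim"] \arrow[d] & T(B\sG) \arrow[d] & C^*B\sG \arrow[l,"\sim"'] \arrow[d]\\
R \arrow[r,"\sim","w"'] & \APL(B\sH) \arrow[r,"\sim"] & T(B\sH) & C^*B\sH. \arrow[l,"\sim"']
\end{tikzcd}\]
Restriction along each horizontal map is an equivalence on derived categories of bimodules. These equivalences commute with restriction along the vertical maps and along $\Lambda_H\to\Lambda_G$. Transport $\Sigma^{\dim G}C_*E\sG$ along the top row and $\Sigma^{\dim H}C_*E\sH$ along the bottom row, and let $K_G$ and $K_H$ be cofibrant representatives of the results. They are Koszul by Lemma~\ref{lem:cochains}.

The inclusion $C_*E\sH\to C_*E\sG$ is a quasi-isomorphism of $(C^*B\sG,\Lambda_H)$-bimodules. It is transported to an isomorphism $\Sigma^aK_H\cong K_G$ in the derived category of $(S,\Lambda_H)$-bimodules. By Lemma~\ref{lem:bimodule}(1) the source is cofibrant as such a bimodule, so the isomorphism is represented by a map $u$.
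\end{proof}

By Lemmas~\ref{lem:bimodule} and~\ref{lem:poly}, the $S$-module $K_G$ is cofibrant, small and equivalent to a shift of $\Q$. The same is true of the $R$-module $K_H$.

\section{The passage to algebra}
In this section we construct the right hand half of the zig-zag and prove the main theorem.

\subsection{Chains on a spectrum}
For $X\in\Pc_G$, the shuffle map gives maps
\[\widetilde C_*X_n\otimes\Sigma\Q=\widetilde C_*X_n\otimes\widetilde C_*S^1\to\widetilde C_*(X_n\wedge S^1)\to\widetilde C_*X_{n+1},\]
and by its associativity these are maps of left $\Lambda_G$-modules. We define
\[C(X)=\operatorname*{colim}_n\,\bigl(\widetilde C_*X_n\otimes\Sigma^{-n}\Q\bigr)\qquad\text{and}\qquad\Phi_G(X)=K_G\otimes_{\Lambda_G}C(X).\]
The functor $\Phi_H\colon\Pc_H\to\Mod_R$ is defined in the same way from $K_H$.

The homology of $C(X)$ is the rational homology of the spectrum $X$, so the Hurewicz map $\pi_*X\otimes\Q\to H_*C(X)$ is bijective. The term $n=0$ gives a quasi-isomorphism $\Lambda_G\to C(\sG_+)$. By Lemma~\ref{lem:bimodule}(2) we may therefore replace $C(\sG_+)$ by $\Lambda_G$ in any tensor product with a cofibrant bimodule. In particular $\Phi_G(\sG_+)\simeq K_G$.

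\begin{prop}\label{prop:model}
The functor $\Phi_G\colon\Pc_G\to\Mod_S$ is left Quillen. It is a left Quillen equivalence to derived torsion modules and to derived complete modules. The same holds for $\Phi_H\colon\Pc_H\to\Mod_R$.
\end{prop}
\begin{proof}
The functor $\Phi_G$ preserves colimits, so it has a right adjoint as $\Pc_G$ is locally presentable. The functor $C$ takes cofibrations to injections and weak equivalences to quasi-isomorphisms, so $\Phi_G$ is left Quillen by Lemma~\ref{lem:bimodule}(2). On endomorphisms of the generator it induces the composite
\[[\sG_+,\sG_+]_*\xrightarrow{\ C\ }[\Lambda_G,\Lambda_G]^{\Lambda_G}_*=H_*\Lambda_G\longrightarrow[K_G,K_G]^S_*.\]
The first map is the Hurewicz isomorphism for $\sG_+$, and the second is bijective as $K_G$ is Koszul. Since $K_G$ is small and equivalent to a shift of $\Q$, Lemma~\ref{lem:generator}(2) applies. The proof for $H$ is the same.
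\end{proof}

\subsection{The second square}
It remains to compare $\Phi_G$ with $\Phi_H$. We begin with induction.

\begin{prop}\label{prop:induction}
There is a natural map $\alpha\colon\Sigma^a\theta^*\Phi_H\to\Phi_Gi_*$ which is a quasi-isomorphism on cofibrant objects.
\end{prop}
\begin{proof}
Tensoring $u$ with the map induced by the unit $Y\to i^*i_*Y$ gives
\[\alpha\colon\Sigma^aK_H\otimes_{\Lambda_H}C(Y)\to K_G\otimes_{\Lambda_G}C(i_*Y).\]
Both sides are left Quillen functors of $Y$. For $Y=\sH_+$ we have $i_*Y=\sG_+$, and $\alpha$ is quasi-isomorphic to $u$. Now apply Lemma~\ref{lem:generator}(1).
\end{proof}

\begin{prop}\label{prop:restriction}
There is a natural map $\beta\colon\Phi_Hi^*\to\theta_*\Phi_G$ which is a quasi-isomorphism on cofibrant objects.
\end{prop}
\begin{proof}
Let $u^\sharp$ be the adjunct of $u$, and consider the maps
\[K_H\xrightarrow{\ u^\sharp\ }\Sigma^{-a}\theta_!K_G\xleftarrow{\ \rho\ }\theta_*K_G.\]
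Here $u^\sharp$ is a map of $(R,\Lambda_H)$-bimodules, and $\rho$ is a quasi-isomorphism of $(R,\Lambda_G)$-bimodules by Proposition~\ref{prop:gorenstein}. As $K_H$ is cofibrant, there is a map $v\colon K_H\to\theta_*K_G$ of $(R,\Lambda_H)$-bimodules such that $\rho v$ is homotopic to $u^\sharp$. Define
\[\beta=v\otimes1\colon K_H\otimes_{\Lambda_H}C(X)\to\theta_*K_G\otimes_{\Lambda_G}C(X).\]
Both sides are left Quillen functors of $X$, so by Lemma~\ref{lem:generator}(1) we need only consider $X=\sG_+$. That is, we must show that the map of $(R,\Lambda_G)$-bimodules
\[b\colon K_H\otimes_{\Lambda_H}\Lambda_G\to\theta_*K_G,\qquad k\otimes\lambda\mapsto v(k)\lambda,\]
is a quasi-isomorphism. As an $R$-module the source lies in $\Loc(K_H)=\Loc(\Q)$, and so does the target by~\eqref{eq:fibre}. It is therefore enough to prove that $[K_H,b]^R_*$ is bijective. This is a map of right $H_*\Lambda_G$-modules which sends the class of $\iota\colon k\mapsto k\otimes1$ to the class of $v$. We show that its source is free on $\iota$ and its target is free on $v$.

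The unit $V\to\Hom_R(K_H,K_H\otimes_{\Lambda_H}V)$ is a quasi-isomorphism for $V=\Lambda_H$, since $K_H$ is Koszul. It is then a quasi-isomorphism for all $\Lambda_H$-modules $V$, since $K_H$ is small over $R$. Taking $V=\Lambda_G$ shows that the source is free on $\iota$.

For the target, the map $\rho$, the adjunction and the map $u$ give isomorphisms of $H_*\Lambda_G$-modules
\[[K_H,\theta_*K_G]^R_*\cong[K_H,\Sigma^{-a}\theta_!K_G]^R_*\cong[\Sigma^aK_H,K_G]^S_*\cong[K_G,K_G]^S_*,\]
under which $v\mapsto u^\sharp\mapsto u\mapsto\mathrm{id}$. The last module is free on the identity since $K_G$ is Koszul.
\end{proof}

\subsection{Proof of the main result}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The argument is the same in the free and cofree cases. The horizontal functors are left Quillen equivalences by Propositions~\ref{prop:first} and~\ref{prop:model}. The adjunctions to be compared are Quillen by Propositions~\ref{prop:topquillen} and~\ref{prop:algquillen}. As intermediate Quillen adjunctions we take $(i_*,i^*)$ and $(i^*,i_!)$ between $\Pc_H$ and $\Pc_G$. Propositions~\ref{prop:first},~\ref{prop:induction} and~\ref{prop:restriction} provide natural maps
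\begin{align*}
i_*F_H&\xrightarrow{\ \cong\ }F_Gi_*, & \Sigma^a\theta^*\Phi_H&\xrightarrow{\ \alpha\ }\Phi_Gi_*,\\
F_Hi^*&\xrightarrow{\ \gamma\ }i^*F_G, & \Phi_Hi^*&\xrightarrow{\ \beta\ }\theta_*\Phi_G,
\end{align*}
all of which are weak equivalences on cofibrant objects. The first line says that $(i_*,i^*)$ corresponds to $(\Sigma^a\theta^*,\Sigma^{-a}\theta_!)$, and the second that $(i^*,i_!)$ corresponds to $(\theta_*,\theta^*)$.
\end{proof}

\section{Torsion and completion}
In this section we deduce Theorem~\ref{thm:main2}, essentially as in the last step of~\cite{Wil}. Let $A$ be $H^*BG$ or $H^*BH$, with augmentation ideal $I$. An $A$-module $M$ is \emph{torsion} if each element is killed by a power of $I$. It is \emph{$L$-complete} if $M\to L_0^IM$ is bijective, where $L_0^I$ is the zeroth left derived functor of $I$-adic completion. We quote two algebraic results.
\begin{enumerate}
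\item Torsion modules have a model structure whose cofibrations are the injections and whose weak equivalences are the quasi-isomorphisms. Writing $\Mod_A^{\mathrm{inj}}$ for the analogous structure on all modules, the identity and the inclusion are left Quillen equivalences~\cite[\S 8]{GS11}
\[\Cell_\Q\Mod_A\longrightarrow\Cell_\Q\Mod_A^{\mathrm{inj}}\longleftarrow\Mod_A^{\mathrm{torsion}}.\]
\item The $L$-complete modules have a model structure whose fibrations are the surjections and whose weak equivalences are the quasi-isomorphisms. Their inclusion into $L_\Q\Mod_A$ is a right Quillen equivalence~\cite{PW}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
As the ranks agree, $H^*BH$ is a finitely generated free $S$-module~\cite{Borel}. We may therefore take $R=H^*BH$ in Section~\ref{sec:algebra}, and the proof of Theorem~\ref{thm:main} applies to this choice. Now $\tau$ is a quasi-isomorphism of modules with zero differential, so $\tau$ and $\rho$ are isomorphisms. This gives the adjoint triple $\Sigma^a\theta^*\dashv\theta_*\dashv\theta^*$. Its functors preserve injections, surjections and quasi-isomorphisms. It is thus Quillen for the injective model structures, and for their cellularizations by the proof of Proposition~\ref{prop:algquillen}.

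Let $I\subseteq S$ and $J\subseteq R$ be the augmentation ideals. Since $R/IR$ is finite dimensional, $J^n\subseteq IR\subseteq J$ for some $n$. Moreover free $R$-modules are free over $S$. Hence an $R$-module is torsion, or $L$-complete, if and only if it is so over $S$. As an $S$-module, $\theta_*M$ is a finite sum of shifts of $M$. It follows that the triple restricts to a Quillen adjoint triple on torsion modules and on $L$-complete modules.

The functors in the triple commute with the left Quillen equivalences in (1), which settles the free case. They also commute with the right Quillen equivalences in (2), and passing to left adjoints settles the cofree case.
\end{proof}

\end{document}
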